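\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\cH}{{\sf H}}
\newcommand{\cG}{{\sf G}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\begin{center}
{\large THE CONVERSE TO ROMANOV'S ESTIMATE\\[3mm]
FOR THE ORDER OF A CANONICAL SYSTEM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}\small
\textbf{Abstract.} A theorem of Romanov bounds the order $\rho$ of a canonical system by an exponent $d_1$ which measures weighted $L^1$ approximation of the Hamiltonian by step functions. We prove that $\rho\le d_1\le\rho(3-\rho)/2$ and that all values in this range occur. The corresponding range is found for approximation in $L^q$, for every $q\ge1$. For $q=2$ the conditions become necessary and sufficient, which answers a question of Pruckner and Woracek. We also compute, for each Hamiltonian and up to absolute constants, the best growth bound that Romanov's theorem can give.
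\end{quote}
\bigskip

\textbf{Introduction.} Consider the canonical system $(\cH,L)$,
\[
JY'=z\cH Y,\qquad x\in[0,L],\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
where $L<\infty$ and the Hamiltonian $\cH$ is a measurable function whose values are real nonnegative $2\times2$ matrices of trace one. The monodromy matrix $M(z)$ is the value at $x=L$ of the matrix solution equal to $I$ at $x=0$. Put
\[
\mu(R)=\max_{|z|\le R}\log\|M(z)\|,\qquad \rho=\inf\{d>0\colon \mu(R)=O(R^d),\ R\to\infty\}.
\]
The number $\rho\le 1$ is the order of the system. By the Krein--de Branges formula it equals $1$ unless $\det\cH=0$ a.e. We therefore assume that every $\cH(x)$ is a \emph{projection}, by which we always mean a real orthogonal projection of rank one.

Romanov \cite{R} estimated $\rho$ from above by approximating $\cH$ with step functions. This paper determines how far that estimate can be reversed. To state the results we put a free exponent $q$ into the first of his four conditions.

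\begin{definition}
A \emph{scheme} $(P,a)$ of rank $N$ consists of a partition $0=x_0<\dots<x_N=L$ and two step functions, equal on $(x_j,x_{j+1})$ to a projection $P_j$ and to a number $a_j\in(0,1]$. The points $x_1,\dots,x_{N-1}$ are its \emph{nodes}. For $q\ge1$ let
\begin{gather*}
\cA_q=\int_0^L\frac{\|\cH-P\|^q}{a^2},\qquad \cB=\int_0^La^2,\qquad
\cC=\sum_{j=0}^{N-2}\log\Bigl(1+\frac{\|P_j-P_{j+1}\|}{a_ja_{j+1}}\Bigr),\\
\cD=\log\frac1{a_0}+\log\frac1{a_{N-1}}+\sum_{j=0}^{N-2}\Bigl|\log\frac{a_{j+1}}{a_j}\Bigr|.
\end{gather*}
The \emph{$q$-cost} of the scheme at $R>0$ is $R\cA_q+R\cB+\cC+\cD$. Its infimum over all schemes is denoted by $F_q(R)$ or $F_q(\cH;R)$, and
\[
d_q=\inf\{d>0\colon F_q(R)=O(R^d),\ R\to\infty\}.
\]
\end{definition}

The quantities $\cA_1,\cB,\cC,\cD$ are the left sides of conditions (i)--(iv) in \cite[Theorem 1]{R}. That theorem thus reads as follows.

\begin{theoremA}[Romanov]
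If $0<d<1$ and $F_1(R)=O(R^d)$, then $\mu(R)=O(R^d)$. In particular, $\rho\le d_1$. For every $p\in(0,1)$ there is a system with $\rho=d_1=p$.
\end{theoremA}

Our main result makes this estimate two-sided, and optimal on both sides.

\begin{theorem}\label{main}
1. For every system,
\begin{align}
\rho\le d_q&\le\rho+\Bigl(1-\frac q2\Bigr)\rho(1-\rho), && 1\le q\le2,\label{low}\\
\frac{2\rho}{2\rho+q(1-\rho)}\le d_q&\le\rho, && q\ge2.\label{high}
\end{align}

2. Let $q\ge1$ and let $\cE$ be any infinite set of projections. Every pair $(\rho,d_q)$ with $0<\rho<1$ allowed by these inequalities is realized by a Hamiltonian with values in $\cE$, which is piecewise constant with jumps accumulating only at $L$.
\end{theorem}

For $q=1$ we get
\[
\frac{3-\sqrt{9-8d_1}}2\le\rho\le d_1 .
\]
So Theorem A never overestimates the order by more than $1/8$, and this error occurs. Its literal converse fails for every order in $(0,1)$. It fails already for limit circle Jacobi matrices, since the Hamiltonians in assertion 2 correspond to such matrices \cite{Kats}.

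For $q=2$ the theorem says that $d_2=\rho$. In this case we prove that
\begin{equation}\label{quad}
\mu(R)\le F_2(R)\le15\,\mu(R)\qquad\text{for all }R>0 .
\end{equation}
Thus squaring the norm in condition (i) turns Theorem A into a necessary and sufficient condition, for every rate of growth. By Theorem \ref{main}, no other exponent $q\ge1$ does this.

The next theorem carries out the optimization in Theorem A for an individual Hamiltonian. It also strengthens the conclusion of Theorem A to a statement equivalent to its hypothesis. Define the local oscillation
\[
\omega_R(x)=\frac R2\int_{\{t\in[0,L]\colon|t-x|\le1/R\}}\|\cH(x)-\cH(t)\|\,dt\in[0,1],
\]
and let $u_R$ solve the string equation
\[
u''=R^2\omega_Ru,\qquad u(0)=1,\quad u'(0)=R .
\]
Let $\mu^*(R)$ be the supremum of $\log\|M_V(z)\|$ over $|z|\le R$ and over all measurable complex matrix functions $V$ with $\|V(x)\|\le\omega_R(x)$. Here $M_V$ is the monodromy matrix of the equation $JY'=z(\cH+V)Y$. Clearly $\mu\le\mu^*$.

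\begin{theorem}\label{string}
For every system and all $R\ge1/L$ we have, with absolute constants,
\[
F_1(R)\asymp\log u_R(L)\asymp\mu^*(R).
\]
\end{theorem}

Finally, we give two classes in which the converse of Theorem A holds as it stands.

\begin{theorem}\label{classes}
Suppose that either

(a) $\cH$ takes finitely many values, or

(b) $\cH(x)$ projects onto $(\cos\varphi(x),\sin\varphi(x))^T$, where $\varphi$ is bounded and $[0,L]$ splits into finitely many intervals on which $\varphi$ is monotone.

Then $\mu(R)\le F_1(R)\le C(1+\mu(R))$ with $C$ independent of $R$. In case (a), moreover, $F_q\asymp\mu$ for every $q\ge1$.
\end{theorem}

Let us compare these results with earlier work. Romanov proved that $d_1=\rho$ for diagonal Hamiltonians \cite[Theorem 2]{R}. Pruckner, Romanov and Woracek \cite{PRoW} found a class of Jacobi matrices for which the method also gives the order. Pruckner and Woracek \cite[Section 4]{PW} then showed that the approximation error may be squared, and that this improves the resulting bounds even for the order. The left inequality in \eqref{quad} is theirs. In the introduction of \cite{PW} they ask whether their bound can always be made to give the exact growth of $M$. For each scheme their bound is at most the $2$-cost, so \eqref{quad} gives a positive answer, up to an absolute factor.

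By a different method, Langer, Reiffenstein and Woracek \cite{LRW} described the growth of $M$ along the imaginary axis up to absolute constants by an integral formula. They also described it up to a factor $\log R$ by counting intervals on which $\det\int\cH$ has a prescribed size. These results determine $\rho$, but they do not compare it with the bounds that schemes can provide. See \cite{RW} for a survey.

Section 1 contains the proof of \eqref{quad}. Theorem \ref{main} is proved in Section 2, where for $q\le2$ we treat general growth majorants, and is discussed in Section 3. Sections 4 and 5 prove the other two theorems, and Section 6 gives applications. The proofs of the three theorems are self-contained.

Matrix norms are operator norms. Thus the distance between two projections is the sine of the angle between their ranges. The letters $C,c$ denote positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

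\section{The quadratic estimate and its converse}

\begin{proposition}\label{two}
For every $R>0$ we have $\mu(R)\le F_2(R)$, and there is a scheme of rank at most $1+2\mu(R)$ whose $2$-cost at $R$ is at most $15\mu(R)$.
\end{proposition}

For the first assertion we repeat the argument of \cite{R,PW}, which goes back to de Branges \cite{dB}, because its formulae are needed below. For the second we read a scheme off a solution with imaginary spectral parameter. Such solutions also underlie the lower bounds in \cite{R,LRW}.

\begin{proof}
$1^\circ$. Given a scheme, let $\Omega_j=a_jP_j+a_j^{-1}(I-P_j)$. Then $\|\Omega_j^{\pm1}\|=a_j^{-1}$ and $\Omega_j^{-1}J=J\Omega_j$. With $t=\|\cH-P_j\|$,
\begin{equation}\label{trace}
\|\Omega_j\cH\Omega_j\|=\tr(\Omega_j\cH\Omega_j)=a_j^2(1-t^2)+a_j^{-2}t^2 .
\end{equation}
This number lies between the maximum and the sum of $a_j^2$ and $a_j^{-2}t^2$. Put
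\[
\alpha_j=\max\Bigl\{\frac{a_j}{a_{j+1}},\frac{a_{j+1}}{a_j}\Bigr\},\qquad
\beta_j=\frac{\|P_j-P_{j+1}\|}{a_ja_{j+1}} .
\]
Then
\begin{equation}\label{trans}
\max\{\alpha_j,\beta_j\}\le\|\Omega_{j+1}^{-1}\Omega_j\|\le\alpha_j+\beta_j\le\alpha_j(1+\beta_j).
\end{equation}
Indeed, write $\Omega_{j+1}^{-1}\Omega_j$ using the eigenbasis of $P_j$ in the domain and that of $P_{j+1}$ in the range. Its diagonal entries have moduli at most $\alpha_j$, and the larger off-diagonal entry has modulus $\beta_j$. The lower bound $\alpha_j$ follows from submultiplicativity, since a $2\times2$ matrix of determinant one has the same norm as its inverse.

If $Y$ is a solution, then $Z=\Omega_j^{-1}Y$ satisfies $Z'=-zJ\Omega_j\cH\Omega_jZ$. The Gronwall lemma on each interval gives
\begin{equation}\label{gron}
\log\|M(z)\|\le|z|\sum_j\int_{x_j}^{x_{j+1}}\|\Omega_j\cH\Omega_j\|
+\sum_j\log\|\Omega_{j+1}^{-1}\Omega_j\|+\log\frac1{a_0a_{N-1}} .
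\end{equation}
By \eqref{trace} and \eqref{trans}, $\mu\le F_2$.

$2^\circ$. Let $Y$ be the solution with $z=-iR$ and $Y(0)=(1,i)^T$. Let $X$ be the real matrix with columns $\operatorname{Re}Y$ and $\operatorname{Im}Y$. Then $X(0)=I$ and $X'=-RJ\cH XJ$. As long as $\det X>0$, write $X=e^{s/2}\Xi$ with $\det\Xi=1$. Since $\Xi^{-1}J=J\Xi^T$,
\[
X^{-1}X'=RJ^T(\Xi^T\cH\Xi)J\ge0,\qquad s'=\tr(X^{-1}X')=R\tr(\Xi^T\cH\Xi)>0 .
\]
In particular $\det X\ge1$ on all of $[0,L]$. The eigenvalues of the symmetric matrix $X^{-1}X'$ lie in $[0,s']$, so $\Xi^{-1}\Xi'=X^{-1}X'-\frac12s'I$ has norm at most $s'/2$. Hence
\begin{equation}\label{slow}
\|\Xi(x)^{-1}\Xi(t)\|\le e^{|s(x)-s(t)|/2}.
\end{equation}
Let $\sigma=s(L)$. As $e^\sigma=\det X(L)\le\frac12|Y(L)|^2\le\|M(-iR)\|^2$, we have $\sigma\le2\mu(R)$.

Take $N=\lceil\sigma\rceil$ and define $x_j$ by $s(x_j)=j\sigma/N$. In the polar decomposition $\Xi(x_j)=\Omega_jU_j$ the positive factor has determinant one. It therefore has the form used in $1^\circ$ for some $P_j$ and $a_j\in(0,1]$. This defines a scheme with $a_0=1$. For $x\in(x_j,x_{j+1})$, \eqref{slow} gives
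\[
\tr(\Omega_j\cH(x)\Omega_j)=\tr\bigl(\Xi(x_j)^T\cH(x)\Xi(x_j)\bigr)\le e\tr\bigl(\Xi(x)^T\cH(x)\Xi(x)\bigr).
\]
By \eqref{trans} and \eqref{slow}, $\alpha_j$ and $\beta_j$ are at most $e^{\sigma/(2N)}\le\sqrt e$. Consequently
\begin{equation}\label{sigma}
R\sum_j\int_{x_j}^{x_{j+1}}\tr(\Omega_j\cH\Omega_j)\le e\sigma,\qquad
\cD\le2\sum_j\log\alpha_j\le\sigma,
\end{equation}
and $\cC\le(N-1)\log(1+\sqrt e)\le\sigma$. By \eqref{trace}, both $R\cA_2$ and $R\cB$ are at most $e\sigma$. The cost is thus at most $(2e+2)\sigma\le15\mu(R)$.
\end{proof}

Notice that the derivation of \eqref{sigma} used only that $\cH$ is summable and that its values are real, nonnegative and nonzero.

\section{Proof of Theorem \ref{main}}

\subsection{Operations on schemes}
The function $F_q(R)$ is nondecreasing in $R$ and nonincreasing in $q$. A constant $P$ with $a=1$ gives
\begin{equation}\label{triv}
F_q(R)\le2RL .
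\end{equation}
If $\cH$ is a step function with $N$ steps, then $P=\cH$ and $a^2=1/R$ give
\begin{equation}\label{exact}
F_q(R)\le L+N\log(1+R),\qquad R\ge1 .
\end{equation}

Observe that $\cD=\cD(a)$ is the total variation of $\log a$, extended by zero outside $[0,L]$. If $\cH$ is obtained by placing $\cH_1,\dots,\cH_n$ one after another, then
\begin{equation}\label{glue}
\max_kF_q(\cH_k;R)\le F_q(\cH;R)\le2\sum_kF_q(\cH_k;R)+n .
\end{equation}
For the left inequality, restrict a scheme. For the right one, join schemes. A junction with adjacent weights $a,a'$ adds at most $\log2+\log(1/a)+\log(1/a')$ to $\cC$, and the last two numbers are end terms of $\cD$ for the two adjacent pieces.

For $\lambda\ge1$ and $0<\eta\le1$ we shall use the new weight
\begin{equation}\label{raise}
\wt a^{\,2}=\min\{1,\lambda a^2+\eta\}.
\end{equation}
The map $\log a\mapsto\log\wt a$ is $1$-Lipschitz and fixes $0$. Thus
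\begin{equation}\label{raised}
\wt a^{\,2}\ge\max\{a^2,\eta\},\qquad\cD(\wt a)\le\cD(a),\qquad
\frac f{\wt a^{\,2}}\le\wt a^{\,2}+\frac f{\lambda a^2+\eta}\quad(0\le f\le1).
\end{equation}

The \emph{cost of an open interval} is the part of the cost coming from the integrals over this interval and from the nodes inside it. If $x,t$ are not nodes and $a^2\le y$ between them, then the nodes between them contribute to $\cC$ at least
\begin{equation}\label{move}
\log\bigl(1+\|P(x)-P(t)\|/y\bigr).
\end{equation}
This follows from the subadditivity of $\log(1+\cdot)$.

\subsection{Blocks}
Fix projections $E_0\ne E_1$ and put $\delta=\|E_0-E_1\|$. The \emph{block} with parameters $m,n\in\mathbb N$ and $l,h>0$ is the Hamiltonian made of $m$ identical consecutive cells. Each cell begins with a \emph{gap} of length $l$, on which $\cH=E_0$. The gap is followed by a \emph{comb} of $2n$ \emph{teeth} of length $h$, on which $\cH$ equals $E_1,E_0,\dots,E_1,E_0$ in turn.

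\begin{lemma}\label{block}
If $Rh\delta^{q-1}\ge1$ and $Rln\delta\ge1$, then the block satisfies $F_q(R)\ge c_qm$, where $c_q=\min\{e^{-2},\log(1+4^{-q})\}$.
\end{lemma}

\begin{proof}
We show that each cell costs at least $c_q$ in any scheme. Let $y$ be the maximum of $a^2$ on the cell. We may assume that the variation of $\log a$ in the cell is less than $1$, so that $a^2\ge e^{-2}y$ there. If $Rly\ge1$, the gap contributes at least $e^{-2}$ to $R\cB$.

Let $Rly<1$, so that $n\delta/y\ge1$. Group the teeth into $n$ adjacent pairs. If $\|\cH-P\|\ge\delta/4$ a.e.\ on one tooth of a pair, that tooth contributes at least $Rh(\delta/4)^q/y\ge4^{-q}\delta/y$ to $R\cA_q$. Otherwise $P$ takes two values at distance at least $\delta/2$ on the pair, and \eqref{move} applies. In both cases the pair costs at least $\log(1+4^{-q}\delta/y)$. Together the pairs cost at least $\log(1+4^{-q}n\delta/y)\ge c_q$.
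\end{proof}

\subsection{The estimates}
Call $g\colon[1,\infty)\to[1,\infty)$ a \emph{majorant} if $g(1)=1$, the function $\gamma(r)=g(r)/r$ is nonincreasing, and $g(r)/r^\varepsilon$ is nondecreasing for some $\varepsilon>0$. A majorant is continuous and satisfies
\begin{equation}\label{logs}
g(s)\log(r/s)\le g(r)/\varepsilon,\qquad1\le s\le r .
\end{equation}
Let $1\le q\le2$ and $R\ge1$. Choose $\delta\in(0,1]$ so that
\begin{equation}\label{balance}
g(S)^2=\delta R\,g(T),\qquad\text{where}\quad\lambda=\delta^{q/2-1},\quad S=\lambda R,\quad T=\lambda^2R .
\end{equation}
Such a $\delta$ exists by continuity. Indeed, at $\delta=1$ the left side is at most the right side, while for small $\delta$ we have $\delta Rg(T)\le\delta^{q/2}Rg(S)<g(S)^2$. Dividing \eqref{balance} by $S^2=RT$, we get
\begin{equation}\label{gam}
\gamma(S)^2=\delta\gamma(T),\qquad\text{hence}\qquad\gamma(T)\le\gamma(S)\le\delta .
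\end{equation}

\begin{proposition}\label{major}
1. If $\mu\le Kg$ on $[1,\infty)$, then $F_q(R)\le Cg(S)$, where $C$ depends only on $K$ and on an upper bound for $L$.

2. For any projections $E_0,E_1$ at distance $\delta$ there is a block of length at most $10$ such that $F_q(R)\ge c_qg(S)$ and $\mu(r)\le F_2(r)\le Cg(r)$ for all $r\ge1$. Here $C$ depends only on $\varepsilon$.
\end{proposition}

The idea of the first part is to combine two schemes. The one at scale $S$ controls errors larger than $\delta$, and the one at scale $T$ corrects the smaller errors.

\begin{proof}
1. Let $(P,a)$ and $(Q,b)$ be the schemes given by Proposition \ref{two} at $S$ and at $T$. Their $2$-costs are at most $Cg(S)$ and $Cg(T)$, and together they have at most $Cg(T)$ nodes. Since $2t\le b^2+t^2/b^2$,
\begin{equation}\label{Lone}
T\int_0^L\|\cH-Q\|\le Cg(T).
\end{equation}
Put $\eta=g(S)/R$. By \eqref{gam} and \eqref{balance},
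\begin{equation}\label{eta}
\eta=\lambda\gamma(S)\le\lambda\delta\le1,\qquad\delta g(T)/\eta=g(S).
\end{equation}
Define $\wt a$ by \eqref{raise}, and let
\[
\wt P(x)=\begin{cases}Q(x),&\|Q(x)-P(x)\|\le2\delta,\\ P(x)&\text{otherwise.}\end{cases}
\]
We claim that
\begin{equation}\label{point}
\|\cH-\wt P\|^q\le9\lambda^2\|\cH-P\|^2+3\delta\lambda^2\|\cH-Q\| .
\end{equation}
Recall that $\lambda^2=\delta^{q-2}$. Where $\|\cH-P\|>\delta$ we have $\|\cH-\wt P\|\le3\|\cH-P\|$, so the first term suffices. Where $\|\cH-P\|\le\delta$ we have $\|\cH-\wt P\|\le3\delta$. There we also have $\|\cH-\wt P\|\le\|\cH-Q\|$, because $\wt P\ne Q$ forces $\wt P=P$ and $\|\cH-Q\|>\delta$. So the second term suffices, and \eqref{point} follows.

Let plain letters refer to $(P,a)$ and letters with a tilde to $(\wt P,\wt a)$. By \eqref{raised} and \eqref{Lone}--\eqref{point},
\begin{align*}
R\wt\cB&\le S\cB+R\eta L\le Cg(S),\\
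R\wt\cA_q&\le R\wt\cB+9S\cA_2+\frac{3\delta}\eta\,T\int_0^L\|\cH-Q\|\le Cg(S),
\end{align*}
and $\wt\cD\le\cD$. At every node of the common partition, the jump of $\wt P$ exceeds that of $P$ by at most $4\delta$. Since $\log(1+s+t)\le\log(1+s)+t$, we get
\[
\wt\cC\le\cC+Cg(T)\,\delta/\eta\le Cg(S).
\]
This proves the first assertion.

2. Take
\[
m=\lceil g(S)\rceil,\qquad n=\lceil g(T)/g(S)\rceil,\qquad l=1/g(S),\qquad h=1/(T\delta).
\]
Then $Rh\delta^{q-1}=1$ and $Rln\delta\ge1$, so Lemma \ref{block} gives the lower bound. We have $m\le2g(S)$ and $mn\le4g(T)$. The total length of the gaps is at most $2$, and that of the combs is at most $8\gamma(T)/\delta\le8$. Also
\[
\int\|\cH-E_0\|^2=mnh\delta^2\le4\delta\gamma(T)=4\gamma(S)^2 .
\]
We give a scheme for each of three ranges of $r$. In each of them $1/r\le a^2\le1$, so the two end terms of $\cD$ total at most $\log r$.

\emph{Range $1\le r\le S$.} Let $P=E_0$ and $a^2=\gamma(r)$. Then $\cA_2\le4\gamma(r)$, $\cB\le10\gamma(r)$, $\cC=0$ and $\cD\le\log r$.

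\emph{Range $S\le r\le T$.} Let $P=E_0$. Put $a^2=\gamma(r)$ on the gaps and $a^2=\gamma(S)^2/\gamma(r)\le\delta$ on the combs. Again $\cA_2\le4\gamma(r)$, $\cB\le10\gamma(r)$ and $\cC=0$. The ratio of the two values of $a$ is $\gamma(S)/\gamma(r)\in[1,r/S]$. Hence $\cD\le\log r+2m\log(r/S)$.

\emph{Range $r\ge T$.} Let $P=\cH$. Put $a^2=g(T)/r$ on the gaps and $a^2=\delta T/r$ on the combs. Then $\cA_2=0$ and $r\cB\le10g(T)$. The ratio of the two values of $a$ is $\gamma(S)/\gamma(T)\in[1,T/S]$. The function $P$ has $2mn$ jumps, of which $m$ are at the end of a gap and the rest are inside the combs. Hence
\[
\cC\le2mn\log(1+r/T)+m\log(T/S),\qquad\cD\le\log r+2m\log(T/S).
\]

By \eqref{logs}, the $2$-cost at $r$ is at most $Cg(r)$ in all three ranges.
\end{proof}

We can now prove assertion 1 of the theorem. Define
\[
\Phi_q(p)=\begin{cases}p+(1-q/2)\,p(1-p),&1\le q\le2,\\[1mm]
2p/\bigl(2p+q(1-p)\bigr),&q\ge2.\end{cases}
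\]
This is an increasing homeomorphism of $[0,1]$.

Let $q\le2$. Since $\mu\le F_2\le F_q$, we have $\rho\le d_q$. For $g(r)=r^p$ with $0<p<1$, equation \eqref{balance} gives $\delta=R^{p-1}$ and $g(S)=R^{\Phi_q(p)}$. Therefore
\begin{equation}\label{imp1}
\mu(R)=O(R^p)\quad\Longrightarrow\quad F_q(R)=O\bigl(R^{\Phi_q(p)}\bigr).
\end{equation}
Letting $p\downarrow\rho$ proves \eqref{low}. If $\rho=1$, use \eqref{triv} instead.

Let $q>2$. Then $F_q\le F_2\le15\mu$, so $d_q\le\rho$. To finish the proof of \eqref{high} it suffices to show that, for $0<p<1$,
\begin{equation}\label{imp2}
F_q(R)=O\bigl(R^{\Phi_q(p)}\bigr)\quad\Longrightarrow\quad\mu(R)=O(R^p).
\end{equation}
Put $d=\Phi_q(p)$, which means that
\begin{equation}\label{dp}
2p(1-d)=qd(1-p).
\end{equation}
For large $R$ take a scheme $(P,a)$ whose $q$-cost at $R$ is $O(R^d)$. Set
\[
\eta=R^{-2(1-d)/q},\qquad\lambda=\eta^{1-q/2},\qquad r=R/\lambda=R^d/\eta=R^{d/p}.
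\]
Keep $P$ and replace $a$ by the weight \eqref{raise}. For all $t\ge0$ we have $t^2\le\eta^2+\lambda^2t^q$. So \eqref{raised} yields
\[
r\wt\cB\le R\cB+r\eta L,\qquad r\wt\cA_2\le r\wt\cB+r\eta L+R\cA_q,\qquad\wt\cC\le\cC,\qquad\wt\cD\le\cD .
\]
Hence $\mu(r)\le F_2(r)=O(R^d)=O(r^p)$, which is \eqref{imp2}.

\subsection{Sharpness}
Fix $q$ and $\cE$. Consider a family of blocks $\cG_R$ with values in $\cE$ and with bounded lengths, indexed by an unbounded set of $R\ge1$. We say that it has \emph{type} $(\alpha,\beta)$ if
\[
F_2(\cG_R;r)\le Cr^\alpha\log r,\qquad F_q(\cG_R;r)\le Cr^\beta\log r,\qquad r\ge2,
\]
with $C$ independent of $R$ and $r$. For each $p\in(0,1)$ we construct two families.

\emph{The family $\mathrm I_p$.} As $\cE$ is infinite, it contains pairs at arbitrarily small distances $\delta>0$. For such a pair let $R=\delta^{-1/(1-p)}$. Let $\cG_R$ be the block of Proposition \ref{major} for $g(r)=r^p$ and the exponent $\min\{q,2\}$. Then $F_2(\cG_R;r)\le Cr^p$, and
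\[
F_q(\cG_R;R)\ge cR^{\Phi_q(p)}\quad\text{if }q\le2,\qquad F_2(\cG_R;R)\ge cR^p\quad\text{if }q>2 .
\]
This family has type $(p,\Phi_q(p))$. For $q\le2$ this follows from the first part of Proposition \ref{major}. For $q>2$ put $d=\Phi_q(p)$. The block then has $n=1$ and at most $6R^p$ steps, so \eqref{exact} gives the required bound when $r^d\ge R^p$. When $r^d\le R^p$, \eqref{dp} shows that $\delta^q\le r^{2(d-1)}$. The scheme $P=E_0$, $a^2=r^{d-1}$ then has $q$-cost at most $20r^d+\log r$.

\emph{The family $\mathrm{II}_p$.} Fix one pair in $\cE$, at a distance $\delta>0$. Let $m=\lceil R^p\rceil$, $n=1$ and $l=h=\delta^{-q}/R$. The length of the block is at most $CR^{p-1}$. By \eqref{triv} for $r\le R$ and \eqref{exact} for $r\ge R$, the type is $(p,p)$. By Lemma \ref{block}, both $F_2(\cG_R;R)$ and $F_q(\cG_R;R)$ are at least $cR^p$.

Now let $0<p<1$, and let $d$ lie between $p$ and $\Phi_q(p)$, endpoints included. We construct a system with $\rho=p$ and $d_q=d$. Use the families
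\[
\mathrm I_{\Phi_q^{-1}(d)}\ \text{ and }\ \mathrm{II}_p\quad\text{if }q\le2,\qquad
\mathrm I_p\ \text{ and }\ \mathrm{II}_d\quad\text{if }q>2 .
\]
In either case both families have type $(p,d)$. One of them satisfies $F_2(\cG_R;R)\ge cR^p$, and the other satisfies $F_q(\cG_R;R)\ge cR^d$.

Choose blocks $\cG^{(k)}$, $k\ge1$, from the two families alternately, with indices $R_k\ge2^{k^2}$. Let $\cH$ consist of the compressed blocks $\cG^{(k)}(2^k\,\cdot)$, placed one after another. Its length is finite, and its jumps accumulate only at the right end. Compression replaces $F_q(\cG^{(k)};r)$ by $F_q(\cG^{(k)};2^{-k}r)$.

Given $r\ge2$, split $\cH$ into its first $\lceil\log_2r\rceil$ blocks and a remainder of length $O(1/r)$. By \eqref{glue} and \eqref{triv},
\[
F_2(\cH;r)=O(r^p\log^2r),\qquad F_q(\cH;r)=O(r^d\log^2r).
\]
On the other hand, \eqref{glue} gives $F_q(\cH;2^kR_k)\ge F_q(\cG^{(k)};R_k)$, and the same holds for $F_2$. Since $\log(2^kR_k)\sim\log R_k$, we obtain $d_2=p$ and $d_q=d$. By \eqref{quad}, $\rho=d_2$. Theorem \ref{main} is proved. \qed

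\section{Comments on Theorem \ref{main}}

\subsection{Finer scales of growth}
The implications \eqref{imp1} and \eqref{imp2} involve no logarithmic loss. For $q\le2$, Proposition \ref{major} gives the largest value of $F_q(R)$ compatible with a given majorant, up to constants. The extremal system there depends on $R$. For example, take $q=1$ and $g(r)=2r/(2+\log r)$. Then $\delta\asymp1/\log R$ for large $R$. So $\mu(R)=O(R/\log R)$ implies $F_1(R)=O(R/\sqrt{\log R})$, and no better bound holds uniformly.

\subsection{Weaker hypotheses}
For $q>2$ the assumption $F_q(R)=O(R^d)$ is weaker than those of \cite{R} and \cite{PW}. By \eqref{imp2} it still implies $\mu(R)=O(R^p)$ with $p=qd/(2+(q-2)d)$. Assertion 2 of Theorem \ref{main} shows that this exponent cannot be lowered.

\section{Proof of Theorem \ref{string}}

Fix $R\ge1/L$ and write $\omega=\omega_R$, $u=u_R$ and $\nu=\log u(L)$. For step functions $a$ with values in $(0,1]$ let
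\[
\Gamma(a)=R\int_0^L\Bigl(a^2+\frac\omega{a^2}\Bigr)+\cD(a),\qquad G=\inf_a\Gamma(a).
\]
The theorem follows from the inequalities
\[
\nu\le G\le4\nu,\qquad F_1(R)\le42\,G,\qquad G\le8\mu^*(R),\qquad\mu^*(R)\le CF_1(R),
\]
which we prove in this order. Divide $(0,L)$ into $\lceil2RL\rceil$ equal open intervals $\Delta_i$. Their length $\ell$ satisfies $1/3\le R\ell\le1/2$.

\emph{$1^\circ$. $\nu\le G\le4\nu$.} On an interval where $a$ is constant, the vector $Z=(au,u'/(Ra))$ satisfies $Z_1'=Ra^2Z_2$ and $Z_2'=R\omega a^{-2}Z_1$. The Gronwall lemma in the maximum norm gives $\nu\le\Gamma(a)$, just as in \eqref{gron}.

Conversely, the positive function $y=u'/(Ru)$ satisfies $y(0)=1$ and $y'=R(\omega-y^2)$. As $\omega\le1$, it follows that $y\le1$. We have $R\int y=\nu$ and $(\log y)'=R\omega/y-Ry$. Hence $R\int\omega/y\le\nu$ and $|\log y|\le\nu$, and the variation of $\log y$ is at most $2\nu$. Taking $a_j^2=y(x_j)$ on finer and finer partitions, we get $G\le2\nu+\frac32\nu$.

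\emph{$2^\circ$. $F_1\le42\,G$.} Let $w_i$ be the mean of $\omega$ over $\Delta_i$. Choose $t_i\in\Delta_i$ with $\omega(t_i)\le w_i$, and put $Q_i=\cH(t_i)$. By the definition of $\omega$,
\[
\int_{\Delta_k}\|\cH-Q_i\|\le2w_i/R\le6\ell w_i,\qquad|k-i|\le1 .
\]
It follows that $\|Q_i-Q_{i+1}\|\le6(w_i+w_{i+1})$.

Given $a$, let $b_i$ be its maximum on $\Delta_i$. Consider the scheme with values $Q_i,b_i$ on $\Delta_i$, and put $W=\sum w_i/b_i^2\le3R\int\omega/a^2$. The $b_i$ are values of $a$ at increasing points, so $\cD(b)\le\cD(a)$. Also $R\cA_1\le2W$. The inequality $\log(1+\alpha t)\le\log\alpha+t$, valid for $\alpha\ge1$, gives
\[
\cC\le\sum_i\Bigl(\Bigl|\log\frac{b_{i+1}}{b_i}\Bigr|+\frac{6w_i}{b_i^2}+\frac{6w_{i+1}}{b_{i+1}^2}\Bigr)\le\cD(a)+12W .
\]
On $\Delta_i$ we have $b_i^2-a^2\le2\log(b_i/a)$, which is at most twice the variation of $\log a$ in $\Delta_i$. Since $R\ell\le1/2$, this gives $R\int b^2\le R\int a^2+\cD(a)$. Altogether the $1$-cost is at most $42\,\Gamma(a)$.

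\emph{$3^\circ$. $G\le8\mu^*$.} Apply step $2^\circ$ of the proof of Proposition \ref{two} to $\cH+\omega I$. The corresponding $\sigma$ is at most $2\mu^*(R)$. By \eqref{trace},
\[
\tr\bigl(\Omega_j(\cH+\omega I)\Omega_j\bigr)\ge a_j^2+\omega/a_j^2 .
\]
So \eqref{sigma} gives $\Gamma(a)\le(e+1)\sigma\le8\mu^*(R)$.

\emph{$4^\circ$. $\mu^*\le CF_1$.} Let $(P,a)$ be a scheme with $1$-cost $\kappa$ at $R$. Let $\Delta_i^*$ be the open $1/R$-neighbourhood of $\Delta_i$ in $(0,L)$. Denote its cost by $\kappa_i$ and the maximum of $a^2$ on it by $y_i$. Each point lies in at most seven of these intervals, so $\sum\kappa_i\le7\kappa$.

On $\Delta_i^*$ we have $a^2\ge e^{-2\kappa_i}y_i$ and $R\int_{\Delta_i^*}\|\cH-P\|\le\kappa_iy_i$. By \eqref{move}, any two values of $P$ on $\Delta_i^*$ differ by at most $(e^{\kappa_i}-1)y_i$. The triangle inequality gives, for a.e.\ $x\in\Delta_i$,
\[
\omega(x)\le\|\cH(x)-P(x)\|+(e^{\kappa_i}-1)y_i+\kappa_iy_i/2 .
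\]
Therefore $R\int_{\Delta_i}\omega\le2\kappa_ie^{\kappa_i}y_i$.

Define $b^2=\min\{1,e^{3\kappa_i}a^2\}$ on $\Delta_i$. At each point of $\Delta_i$ either $b=1$ or $b^2\ge e^{\kappa_i}y_i$. Hence
\[
R\int_{\Delta_i}b^2\le\min\{1/2,\ \kappa_ie^{3\kappa_i}\}\le e^3\kappa_i,\qquad
R\int_{\Delta_i}\frac\omega{b^2}\le R\int_{\Delta_i}b^2+2\kappa_i .
\]
Moreover, $\cD(b)\le\cD(a)+3\sum\kappa_i$. Thus $\Gamma(b)\le C\kappa$.

Now apply \eqref{gron} to $\cH+V$, with the matrices $\Omega_j$ of the scheme $(P,b)$. The derivation of \eqref{gron} is valid for any summable complex coefficient. Since $b\ge a$ and $\|\Omega_jV\Omega_j\|\le\omega/b^2$, we obtain
\[
\log\|M_V(z)\|\le\kappa+\Gamma(b)\le C\kappa,\qquad|z|\le R .
\]
It remains to take the infimum over schemes. \qed

\section{Proof of Theorem \ref{classes}}

\subsection{Finitely many values}
By \eqref{quad} and the inequality $F_q\le F_1$, it suffices to prove $F_1\le CF_q$ for each $q\ge1$. Let the distinct values of $\cH$ be at distances at least $\theta\in(0,1]$ from each other.

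Given a scheme $(P,a)$, call an index $j$ \emph{good} if $P_j$ is within $\theta/4$ of a value of $\cH$, and denote that value by $P_j^*$. For any other $j$ let $P_j^*=P_i^*$, where $i$ is the last good index before $j$, or the first good index if none precedes $j$. If there are no good indices, let $P^*$ be constant. We estimate the $1$-cost of $(P^*,a)$.

Wherever $\cH\ne P^*$ we have $\|\cH-P\|\ge\theta/4$. So the new $\cA_1$ is at most $(4/\theta)^q\cA_q$, while $\cB$ and $\cD$ are unchanged.

Suppose that $P_{j-1}^*\ne P_j^*$. Then $j$ is good, there is a last good index $i<j$, and $\|P_i-P_j\|\ge\theta/2$. Let $y=\max\{a_i^2,\dots,a_j^2\}$, and let $\cC',\cD'$ be the contributions of the nodes $x_{i+1},\dots,x_j$ to $\cC,\cD$. By \eqref{move} and concavity, $\cC'\ge\frac\theta2\log(1+1/y)$. Also $a_{j-1}a_j\ge e^{-2\cD'}y$. Hence
\[
\log\Bigl(1+\frac1{a_{j-1}a_j}\Bigr)\le\frac2\theta\,\cC'+2\cD' .
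\]
Different jumps of $P^*$ use disjoint sets of nodes. So the new $\cC$ is at most $2\cC/\theta+2\cD$, which proves case (a).

\subsection{Monotone angles}
Split $[0,L]$ into finitely many intervals inside each of which $\varphi$ is monotone and varies by at most $1/2$. By \eqref{glue} and \eqref{quad}, it suffices to prove $F_1\le C(1+F_2)$ on each of them. Rotations and reflections of $\mathbb R^2$ preserve $F_q$. So we may assume that $\varphi\colon[0,L]\to[0,1/2]$ is nondecreasing.

We use the Pr\"ufer angle and the fact that it cannot overtake a monotone $\varphi$, as in \cite[Section 3]{RS}. Take a real solution with $z=-R$ of the form $Y=|Y|(-\sin\chi,\cos\chi)^T$, where $\chi(0)=-1/2$. With $y=\varphi-\chi$ the system becomes
\[
\chi'=R\sin^2y,\qquad(\log|Y|)'=R\sin y\cos y .
\]
Here $y\le1$ and $y(0)\ge1/2$. Suppose that $y>0$ on $[0,t)$. On this interval the function $v=\varphi(t)-\chi$ satisfies $v\ge y$, so $(\log v)'\ge-Ry$. Integrating, we find
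\begin{equation}\label{mono}
y(x)+\varphi(t)-\varphi(x)\le y(t)\exp\Bigl(R\int_x^ty\Bigr),\qquad x<t .
\end{equation}
In particular $y(t)>0$. As $\varphi$ is nondecreasing, $y$ stays positive slightly to the right of $t$. Thus \eqref{mono} holds for all $x<t\le L$, and $\inf y>0$. Since $\sin y\cos y\ge y/3$ on $[0,1]$, the number $\sigma=R\int_0^Ly$ is at most $3\mu(R)$.

Let $x_j=jL/N$, $P_j=\cH(x_j)$ and $a_j^2=y_j=y(x_j)$. Put
\[
\sigma_j=R\int_{x_j}^{x_{j+1}}y,\qquad\tau_j=\log(y_{j+1}/y_j)+\sigma_j .
\]
By \eqref{mono}, $\tau_j\ge\log(1+\|P_j-P_{j+1}\|/y_j)\ge0$. By telescoping, $\sum\tau_j\le\sigma+\log2$. Since $|\log(y_{j+1}/y_j)|\le\tau_j+\sigma_j$ and $y_0\ge1/2$, we get
\[
\cD\le C(1+\sigma),\qquad\cC\le\sum\tau_j+\cD\le C(1+\sigma),
\]
uniformly in $N$. As $N\to\infty$ we have $\cA_1\to0$ and $R\cB\to\sigma$. Hence $F_1\le C(1+\mu)\le C(1+F_2)$. \qed

\section{Comments on Theorems \ref{string} and \ref{classes} and applications}

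\subsection{Sets of values}
Let $q\ge1$, $q\ne2$. By Theorems \ref{main} and \ref{classes}, the equality $d_q=\rho$ holds for all Hamiltonians with values in a set $\cE$ if and only if $\cE$ is finite. The diagonal Hamiltonians of \cite[Theorem 2]{R} correspond to a set of two elements.

\subsection{The endpoint exponent}
It is asked in \cite[Section 3.3]{R} whether a system of order $p$ can satisfy the hypothesis of Theorem A with $d=p$ itself. The example of order $p$ in \cite[Section 2.2]{R} is diagonal and is constant on intervals of lengths $l_j\asymp j^{-1/p}$. For it, $\mu(R)\le\sum\log(1+Rl_j)=O(R^p)$. Theorem \ref{classes} gives $F_1(R)=O(R^p)$, so the answer is positive.

\subsection{Nonnegative spectrum}
By a theorem of Winkler and Woracek (see \cite[Theorem 1.1]{RS}), a half-line canonical system with nonnegative spectrum has a projection-valued Hamiltonian with a bounded monotone angle. So for its restriction to any finite interval, Romanov's original conditions are necessary and sufficient for $\mu(R)=O(R^d)$.

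\subsection{Alternating angles}
Let $\cH$ have the angle $(-1)^jj^{-\beta}$ on consecutive intervals of lengths $j^{-\alpha}$, where $\alpha>1$, $\beta>0$ and $\alpha+\beta<2$. It is shown in \cite[Section 2]{PReW} that the order is $1/(\alpha+\beta)$, whereas the estimate of \cite{PRoW} gives the larger number $(1-\beta/2)/\alpha$. Theorem \ref{string} shows that no choice of parameters in Theorem A can improve on the latter.

Indeed, let $n=\lceil(4R)^{1/\alpha}\rceil$ with $R$ large. For $n\le j\le2n$, the $(j+1)$-st interval has length at least $c/R$ and lies within $1/R$ of every point of the $j$-th. Thus $\omega_R\ge cn^{-\beta}$ on an interval of length at least $cn^{1-\alpha}$. It follows that $u_R(L)\ge\cosh(cRn^{1-\alpha-\beta/2})$, and so $F_1(R)\ge cR^{(1-\beta/2)/\alpha}$.

\end{document}
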